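# Sharp bounds for the Markov and Graver complexity of higher Lawrence liftings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Santos and Sturmfels proved that every integer matrix has finite Markov and Graver complexity, and gave an explicit bound. We sharpen this theorem in three ways.

- For matrices of fixed size, we find the exact order of the largest Graver complexity in terms of the entries.
- We bound the Markov complexity independently of the number of columns, and prove a matching doubly exponential lower bound.
- For $p\times q\times r$ tables with $p\le q$ and $r$ arbitrary, we show that both complexities equal $p^{(1/2+o(1))pq}$ as $p\to\infty$.

## 1. Introduction

Let $A$ be a $d\times n$ integer matrix and let $L=\ker_{\mathbb Z}A$ have rank $k$. A *fiber* of the $r$-th Lawrence lifting $A^{(r)}$ is the set of tables with rows $x^1,\dots,x^r\in\mathbb N^n$ for which $\sum_i x^i$ and all the vectors $Ax^i$ are prescribed. A *move* is a table whose rows lie in $L$ and sum to zero. Its *type* is its number of nonzero rows.

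The *Markov complexity* $m(A)$ is the least $m$ such that moves of type at most $m$ connect every fiber of every $A^{(r)}$. The *Graver complexity* $g(A)$ is the largest type of a Graver basis element of any $A^{(r)}$. Always $m(A)\le g(A)$.

Let $\Delta\ge1$ be an integer bounding the absolute values of the entries of $A$. Let $D$ be the largest absolute value of a $k\times k$ minor of a basis matrix of $L$. If $A$ has rank $d$, then $D$ is also the largest absolute maximal minor of $A$ divided by the gcd of these minors.

Write $m(p,q)$ and $g(p,q)$ for the complexities of the incidence matrix of $K_{p,q}$. Its liftings describe the no-three-way interaction model for $p\times q\times r$ tables, the example that motivated the theory.

### Previous results

**General matrices.** Santos and Sturmfels [SS, Theorems 1 and 3] proved that $g(A)$ is the largest 1-norm in the Graver basis of the Graver basis of $A$. They deduced that $m(A)$ is finite and, for $A$ of rank $d$, that
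$$m(A)\le g(A)\le n\,\bigl(2(d+1)(n-d)D\bigr)^{2n-d}.$$

Onn, Thoma and Vladoiu [OTV], building on [KoT], showed that both complexities are unbounded for fixed $n\ge4$ and fixed rank $1\le d\le n-2$. They also bounded both in terms of $n$ and $\Delta$. The Steinitz argument of Eisenbrand, Hunkenschröder and Klein [EHK] gives
$$g(A)\le\bigl(2n(2d\Delta+1)^d+1\bigr)^n=O_n(\Delta^{dn}).$$
The lower-bound families of fixed size in [HN, KoT, OTV] grow at most linearly in $\Delta$.

**Three-way tables.** Berstein and Onn [BO] gave $g(3,q)=\Omega(2^q)$ and $g(3,q)=O(q^46^q)$, and remarked that an exponential lower bound for $m(3,q)$ follows. Finhold and Hemmecke [FH] improved the constant in the lower bound. For $4\le p\le q$, Kudo and Takemura [KuT] proved
$$g(p,q)=\Omega\bigl((p-2)!\,(p-1)^{q-p}\bigr).$$
Koyama, Ogawa and Takemura [KOT] gave a polynomial lower bound for $m(p,q)$.

Thus the best lower bound for $\log g(p,q)$ that we know of has order $q\log p$. Cramer's rule and Hadamard's inequality give an upper bound of order $pq\log p$.

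### New results

**Theorem A (the optimal exponent).**

1. If $k\ge1$, then $g(A)\le(2k^2+1)^k\,D^{k-1}$.
2. Fix $d\ge1$ and $n\ge d+2$. The maximum of $g(A)$ over $d\times n$ matrices of rank $d$ with entries in $[-\Delta,\Delta]$ is $\Theta(\Delta^{d(n-d-1)})$.
3. For every $k\ge2$, the exponent $k-1$ in (1) cannot be lowered, even if $g$ is replaced by $m$.

So the exponent $2n-d$ of [SS] becomes $n-d-1$, and this is best possible. Part (1) is the known Steinitz method [DGS, EHK], applied in $L$ rather than in $\mathbb Z^n$. The main point is that its order is attained.

**Theorem B (independence of the number of columns).**

1. If $A$ has $\nu$ distinct columns, then $m(A)\le\bigl(3\nu^2(d\Delta)^d\bigr)^{\nu}$. Since $\nu\le(2\Delta+1)^d$, the Markov complexity is bounded in terms of $d$ and $\Delta$ alone.
2. Let $M(d,\Delta)$ be the maximum of $m(A)$ over all matrices with $d$ rows and entries in $\{0,\dots,\Delta\}$. Put $N=(\Delta+1)^d$. Then
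$$M(d,\Delta)=\exp\bigl(N^{1+o(1)}\bigr)\qquad\text{as }N\to\infty .$$
3. The matrix $(1\;2\;\cdots\;n)$ and the rational normal curve $\left(\begin{smallmatrix}1&1&\cdots&1\\0&1&\cdots&n\end{smallmatrix}\right)$ both have Markov complexity $\exp(n^{1+o(1)})$.

The Graver complexity has no bound in terms of $d$ and $\Delta$, because $g(1\;\cdots\;1)=n$ for $n\ge2$.

**Theorem C (three-way tables).** As $p\to\infty$, uniformly in $q\ge p$,
$$\log m(p,q)=\bigl(\tfrac12+o(1)\bigr)pq\log p,\qquad \log g(p,q)=\bigl(\tfrac12+o(1)\bigr)pq\log p .$$
The same formula holds for the logarithm of the largest degree in a minimal Markov basis for $p\times q\times r$ tables, maximized over $r$. Over the whole range $3\le p\le q$, both $\log m(p,q)$ and $\log g(p,q)$ are $\Theta(pq\log p)$, with absolute constants.

This gains a factor of order $p$ in the exponent over [KuT], and does so for the smaller invariant $m$. It makes [SS, Corollary 2] asymptotically exact on the logarithmic scale. We also obtain $g(3,q)=O(q^3(2\sqrt3)^q)$. We do not determine the base of the exponential growth for fixed $p$.

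## 2. Tools

A nonempty sequence of vectors is a *minimal zero-sum sequence* if it sums to zero and no nonempty proper subsequence does. For a finite set $S=-S$ of nonzero integer vectors, let $\ell(S)$ be the largest length of such a sequence with terms in $S$, repetitions allowed. Let $\mathcal G(A)$ be the Graver basis of $A$, with both signs included. Then [SS, Theorem 3] reads
$$g(A)=\ell(\mathcal G(A)).\tag{1}$$

We use three other known results.

* **Circuit decomposition** [St, Chapter 4]. Circuits belong to the Graver basis. Every Graver element of a matrix is a conformal combination of at most $\dim\ker$ circuits, with coefficients in $[0,1]$. To see this, apply Carathéodory's theorem in an orthant; a coefficient $\ge1$ forces the element to equal that circuit.
* **Steinitz lemma** [GS]. In a $k$-dimensional normed space, a zero-sum sequence of vectors of norm at most $\rho$ can be ordered so that all partial sums have norm at most $k\rho$.
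* **Anti-Hadamard matrices** (Alon and Vu [AV]). Let $\chi(t)$ be the largest absolute value of an entry of the inverse of an invertible $t\times t$ matrix with entries in $\{0,1\}$. Then $\chi(t)=t^{(1/2+o(1))t}$.

Call a nonzero $u=u^+-u^-\in L$ *rigid* if $\{x\in\mathbb N^n:Ax=Au^+\}=\{u^+,u^-\}$. The next lemma combines the lower bound of Hoşten and Sullivant [HS] (see also [KOT]) with passage to a subconfiguration, as in [KoT].

**Lemma 1.** If $S=-S$ is a finite set of rigid vectors of a column submatrix $A'$ of $A$, then $m(A)\ge\ell(S)$.

*Proof.* Let $u_1,\dots,u_r$ be a minimal zero-sum sequence in $S$. The tables $(u_i^+)_i$ and $(u_i^-)_i$, padded with zero columns, lie in one fiber of $A^{(r)}$.

Any table in this fiber vanishes outside the columns of $A'$, because its column sums do. Its $i$-th row is therefore $u_i^+$ or $u_i^-$. The $u_i$ for which the second choice is made sum to zero, so that choice is made for all $i$ or for none. The fiber thus has exactly two points, and they differ in $r$ rows. ∎

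**Lemma 2.** Let $S=-S$ be a finite set of nonzero integer vectors. Let $\pi$ be a linear map on $\operatorname{span}_{\mathbb Q}S$ whose kernel is spanned by a possibly empty subset of $S$. Suppose that $v,b_1,\dots,b_s\in\pi(S)$, that the $b_i$ are linearly independent, and that $v=\sum\lambda_ib_i$. If $\mu$ is the least common denominator of the $\lambda_i$, then
$$\ell(S)\ge\mu\Bigl(1+\sum_i|\lambda_i|\Bigr).$$

*Proof.* Lift $v$ and the $b_i$ to $S$, and adjoin a basis of $\ker\pi$ chosen from $S$. The linear relations of this family form a line. In a primitive integer relation, the lift of $v$ has a coefficient $c\ne0$, and the lift of $b_i$ has coefficient $-c\lambda_i$. Hence $\mu$ divides $c$.

Repeat each vector according to its coefficient, changing its sign when the coefficient is negative. This gives a zero-sum sequence of at least the stated length. A nonempty proper zero-sum subsequence would give a smaller nonzero integer relation on the same line, so the sequence is minimal. ∎

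## 3. Proof of Theorem A

### The upper bound

Without changing $L$, we may assume that the columns of $A$ generate $\mathbb Z^d$, and that the last $d$ columns form a matrix $B$ with $|\det B|=D$.

Projection to the first $k$ coordinates identifies $L$ with the kernel $L'$ of a surjection $\mathbb Z^k\to\mathbb Z^d/B\mathbb Z^d$. So $L'$ has index $D$ and contains $D\mathbb Z^k$. Every integer translate of $\{0,\dots,D-1\}^k$ therefore contains exactly $D^{k-1}$ points of $L'$.

By Cramer's rule, circuits have sup-norm at most $D$. Hence Graver elements have sup-norm at most $kD$. Order a minimal zero-sum sequence of Graver elements by the Steinitz lemma. By minimality its nonempty partial sums are distinct, and they project to distinct points of $L'\cap[-k^2D,k^2D]^k$.

The integer points of this box are covered by $(2k^2+1)^k$ translates of $\{0,\dots,D-1\}^k$. Equation (1) now gives part (1). Since $D\le d!\,\Delta^d$, the upper bound in part (2) follows.

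### The lower bound

Fix $d$ and $k=n-d\ge2$. The maximal minors of the generic $d\times n$ matrix are irreducible, pairwise nonproportional forms of degree $d$. Any two have a common zero set of codimension two, which a general line misses.

Integer points are Zariski dense. So there are integer matrices $A_0,A_1$ such that the maximal minors of $A_0+sA_1$ are pairwise coprime polynomials in $\mathbb Q[s]$ of degree $d$. Let $Q\ge1$ be the product of the absolute values of their pairwise resultants.

Take a large integer $s$, and let $A=A_0+sA_1$ have columns $a_1,\dots,a_n$. Every maximal minor of $A$ has absolute value $\Theta(s^d)$. The gcd of the minors on any two different column sets divides $Q$. For $1\le i\le k+1$ put
$$F_i=\det(a_i,a_{i+1},\dots,a_{i+d-1}),\qquad E_i=\det(a_1,a_{i+1},\dots,a_{i+d-1}).$$

Let $y_i\in\mathbb Q^n$ be the solution of $Ay_i=a_1$ supported on $\{i,\dots,i+d-1\}$. Its $i$-th entry is $E_i/F_i$, and $y_1$ is the first unit vector.

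For $1\le i\le k$, let $\hat c_i$ be the kernel vector supported on $\{i,\dots,i+d\}$ whose $i$-th entry is $1$. These $k$ vectors are independent, and $y_i-y_{i+1}=(E_i/F_i)\hat c_i$. Hence
$$\hat c_0:=y_1-y_{k+1}=\sum_{i=1}^k\frac{E_i}{F_i}\,\hat c_i .$$
The vector $\hat c_0$ is supported on the $d+1$ columns $1,k+1,\dots,n$, and its first entry is $1$.

By Cramer's rule, the corresponding circuits are
$$c_0=\frac{F_{k+1}}{\gamma_0}\,\hat c_0,\qquad c_i=\frac{F_{i+1}}{\gamma_i}\,\hat c_i\quad(1\le i\le k).$$
Here each $\gamma_i$ is the gcd of $d+1\ge2$ maximal minors, so $\gamma_i\mid Q$. Thus
$$c_0=\sum_{i=1}^k\lambda_ic_i,\qquad \lambda_i=\frac{\gamma_iF_{k+1}E_i}{\gamma_0F_iF_{i+1}} .$$

Let $\mu$ be the least common denominator of the $\lambda_i$. Then $F_i\mid\mu\gamma_iF_{k+1}E_i$. For $2\le i\le k$, the column sets of $F_{k+1}$ and $E_i$ differ from that of $F_i$, so $F_i\mid\mu Q^3$. Consequently
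$$\mu Q^3\ge\operatorname{lcm}(F_2,\dots,F_k)\ge Q^{-k^2}|F_2\cdots F_k|=\Omega(s^{d(k-1)}).$$
Lemma 2 and (1) give $g(A)\ge\mu$. The entries of $A$ are $O(s)$, so part (2) follows.

These matrices have $D=O(s^d)$, which proves part (3) for $g$. The Lawrence lifting $A^{(2)}$ has kernel $\{(u,-u):u\in L\}$, so it has the same $k$ and $D$ as $A$. Moreover $m(A^{(2)})=g(A)$ by [SS, Example 4]. This proves part (3) for $m$. ∎

## 4. Proof of Theorem B

### The upper bound

**Lemma 3.** If $\bar A$ consists of the distinct columns of $A$, then $m(A)\le\max\{2,m(\bar A)\}$.

*Proof.* Partition the columns of $A$ into classes of equal vectors. For a table $x$, let $\bar x$ be obtained by adding its columns within each class. If $x,y$ lie in one fiber of $A^{(r)}$, then $\bar x,\bar y$ lie in one fiber of $\bar A^{(r)}$. Join them there by moves of type at most $m(\bar A)$.

Each step lifts to a move of the same type. Suppose the step changes the rows in a set $I$. For each class $J$, replace the $I\times J$ subtable by a nonnegative integer table with the old column sums and the new row sums. Such a table exists because the two totals agree.

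In this way we reach a table $x'$ with $\bar x'=\bar y$. On each class $J$, the tables $x'$ and $y$ have the same row and column sums. They are therefore joined by the usual $2\times2$ exchanges, which are moves of type two. ∎

For $\bar A$ we have $k\le\nu$ and $D\le(d\Delta)^d$. So Theorem A gives part (1); if $k=0$ then simply $m(\bar A)=0$. Part (1) gives the upper bounds in (3). It also gives the upper bound in (2), because there $\nu\le N$, $\Delta^d\le N$ and $d\le\log_2N$.

### A doubling chain along a grid

The construction records squared norms to force unique representations, as in Behrend's construction [Be].

Let $C\ge2$, $h\ge1$ and $b=\lceil\log_2(hC^2)\rceil$. The grid $\{0,\dots,C-1\}^h$ has a Hamiltonian path. Hence it contains distinct points $x_1,\dots,x_T$ with $T$ odd, $T\ge C^h-1$ and $\|x_{i+1}-x_i\|=1$ in the Euclidean norm. Let $\tau_i\in\{0,1\}^b$ be the binary expansion of $\|x_i\|^2$.

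To each index $i\in\{1,\dots,T\}\cup\{\alpha,\beta\}$ assign a prefix and a vector $w_i\in\mathbb Z^2$:

| index | prefix | $w_i$ |
|---|---|---|
| $i$ odd | $(x_i;\ \tau_i;\ 0;\ 1,0,0,0)$ | $(1,0)$ |
| $i$ even | $(x_i;\ 0;\ \tau_i;\ 0,1,0,0)$ | $(1,1)$ |
| $\alpha$ | $(0;\ 0;\ 0;\ 0,0,1,0)$ | $(1,-1)$ |
| $\beta$ | $(0;\ 0;\ 0;\ 0,0,0,1)$ | $(0,1)$ |

Each index contributes the pair of columns $(1;\text{prefix};w_i^+)$ and $(1;\text{prefix};w_i^-)$. The resulting matrix $A_{C,h}$ has $h+2b+7$ rows and entries in $\{0,\dots,C-1\}$.

Let $\delta_i$ be the vector that is $+1$ on the first column of pair $i$, $-1$ on the second, and zero elsewhere. Then $A_{C,h}\delta_i=(0;0;w_i)$. Let $S$ consist of the following kernel vectors and their negatives:
$$\begin{aligned}
&2\delta_i-\delta_{i+1}-\delta_\alpha&&(i<T\text{ odd}),\\
&\delta_i-\delta_{i+1}-\delta_\beta&&(i<T\text{ even}),\\
&\delta_i-\delta_\alpha-\delta_\beta&&(i=1,T).
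\end{aligned}$$

**Lemma 4.** The vectors in $S$ are rigid, and $\ell(S)\ge2^{(T-1)/2}$.

*Proof.* Let $u$ be one of the displayed vectors. Let $z$ be a point in the fiber of $u^+$, viewed as a multiset of columns. The four indicator rows show that $z$ and $u^+$ use equally many columns of each kind: odd, even, $\alpha$ and $\beta$.

We claim that they use equally many columns from each pair. For the third family this is immediate from the grid coordinates.

For the first two families, consider the two binary blocks. They show that the grid points used by $z$ have the same squared norms as those used by $u^+$. Here we use that two $0/1$ vectors with sum $2\tau_i$ both equal $\tau_i$. So the grid points $y$ used by $z$ have the same number, sum and sum of squared norms as those used by $u^+$. It follows that
$$\sum_y\|y-x_i\|^2=1,\qquad\sum_y(y-x_i)=x_{i+1}-x_i .$$
Thus one $y$ equals $x_{i+1}$ and the others equal $x_i$, which proves the claim.

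Hence $z-u^+$ is an integer combination of the three $\delta$'s occurring in $u$. Their vectors $w$ span $\mathbb Q^2$, so $z-u^+=cu$ for some $c$. On a pair where $u$ has coefficient $-1$, the entries of $z$ are $(-c,1+c)$. So $c\in\{0,-1\}$, and $u$ is rigid.

Let $\pi$ delete the $\delta_\alpha$ and $\delta_\beta$ components. It is injective on $\operatorname{span}S$, because $w_\alpha$ and $w_\beta$ are independent. The vectors
$$\delta_1,\quad 2\delta_1-\delta_2,\quad\delta_2-\delta_3,\quad2\delta_3-\delta_4,\quad\dots,\quad\delta_{T-1}-\delta_T$$
are independent and lie in $\pi(S)$. When $\delta_T\in\pi(S)$ is expanded in them, the coefficient of $\delta_1$ is $2^{(T-1)/2}$. Apply Lemma 2. ∎

### Packing into $d$ rows

Suppose $h+2b+7\le dj$. Pad $A_{C,h}$ with zero rows and divide the rows into $d$ groups of $j$. Replace each group by one row, reading its entries as digits in base $4C$. Make the row of ones the leading digit of its group. The new entries are less than $(4C)^j$, and are at most $C-1$ if $j=1$.

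The vectors of $S$ stay in the kernel, and they stay rigid. Indeed, each $u^+$ uses at most four columns, and a sum of at most four columns produces no carries. In the packed row that contains the ones, $u^+$ has value less than $5(4C)^{j-1}$, while each column contributes at least $(4C)^{j-1}$. So every point of the new fiber uses at most four columns, and therefore belongs to the old fiber.

Fix $0<\varepsilon<1/2$, and choose $C_0$ with $\log C_0/\log(4C_0)>1-\varepsilon/2$. For a sufficiently large $\Delta_0=\Delta_0(\varepsilon)$, set
$$(C,j)=\begin{cases}\bigl(C_0,\ \lfloor\log(\Delta+1)/\log(4C_0)\rfloor\bigr)&\text{if }\Delta\ge\Delta_0,\\ (\Delta+1,\ 1)&\text{if }\Delta<\Delta_0.\end{cases}$$
In both cases the packed entries lie in $\{0,\dots,\Delta\}$, the number $C$ is bounded in terms of $\varepsilon$, and $C^{dj}\ge N^{1-\varepsilon}$.

Hence $dj\to\infty$ as $N\to\infty$. Since $b=O_\varepsilon(\log h)$, we may take $h=(1-o(1))dj$. For large $N$ we then have $C^h\ge N^{1-2\varepsilon}$, and Lemmas 1 and 4 give
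$$\log_2M(d,\Delta)\ge\tfrac12\bigl(N^{1-2\varepsilon}-2\bigr).$$
This proves part (2).

For $d=1$ and $\Delta=n$, the packed matrix is a row of distinct integers from $\{1,\dots,n\}$. The vectors of $S$ have coordinate sum zero, so they remain rigid when a row of ones is added. Lemma 1 now gives both lower bounds in part (3). ∎

## 5. Proof of Theorem C

For the incidence matrix of a bipartite graph, the Graver elements are the *signed cycles*: the vectors that alternate $\pm1$ along a cycle and vanish elsewhere.

Signed *induced* cycles are rigid. Their fiber consists of the perfect matchings on the vertex set of the cycle, and there are exactly two of these.

### 5.1 The upper bound

Let $S$ be the set of signed cycles of $K_{p,q}$, where $3\le p\le q$. Then
$$|S|\le\sum_{j=2}^p\frac{(pq)^j}{j}\le(pq)^p,$$
and each element of $S$ has Euclidean norm at most $\sqrt{2p}$.

The lattice $L$ has rank $k=(p-1)(q-1)$ and basis $(e_i-e_p)\otimes(e_j-e_q)$, for $i<p$ and $j<q$. The Gram determinant of this basis is $p^{q-1}q^{p-1}$.

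Write the elements of $S$ in this basis, as the columns of a matrix of rank $k$. By Hadamard's inequality, its maximal minors have absolute value at most $(2p)^{k/2}/\sqrt{p^{q-1}q^{p-1}}$. Each of its circuits has at most $k+1\le pq$ nonzero entries, all bounded by this quantity. Circuit decomposition and (1) give
$$g(p,q)\le(pq)^{p+1}\,\frac{(2p)^{(p-1)(q-1)/2}}{\sqrt{p^{q-1}q^{p-1}}}.\tag{2}$$
In particular $\log g(p,q)\le\frac12pq\log p+O(pq)$, and $g(3,q)=O(q^3(2\sqrt3)^q)$.

For the lower bound we construct a nearly complete subgraph of $K_{p,q}$ with many long induced cycles. These cycles encode about $pq/t$ anti-Hadamard matrices of order $t=p^{1-o(1)}$. We link the matrices so that the large entries of their inverses multiply.

### 5.2 Ladders

Let $\Gamma$ be a bipartite graph with sides $U,V$, in which each vertex $x$ has a height $\operatorname{ht}(x)\in\{0,\dots,H\}$, where $H\ge1$. A *ladder* is a nonempty sequence of edges $e_i=u_iv_i$, with $u_i\in U$ and $v_i\in V$, such that:

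* both $\operatorname{ht}(u_i)$ and $\operatorname{ht}(v_i)$ strictly increase with $i$;
* $u_iv_j$ is not an edge when $i\ne j$.

A nonempty subsequence of a ladder is a ladder. The *alternating sum* of a ladder is $e_1-e_2+e_3-\cdots\in\mathbb Z^{E(\Gamma)}$.

Define $\widehat\Gamma$ by adding to $\Gamma$ a new cycle $R=\rho_0\rho_1\cdots\rho_{2H+1}\rho_0$ and a new path $P=\sigma_0\sigma_1\cdots\sigma_{2H}$. Join each $u\in U$ to $\rho(u):=\rho_{2\operatorname{ht}(u)}$, and each $v\in V$ to $\sigma(v):=\sigma_{2\operatorname{ht}(v)}$.

The graph $\widehat\Gamma$ is bipartite: the odd-indexed $\rho$'s and the even-indexed $\sigma$'s go on the side of $U$. Each side gains at most $2H+2$ vertices.

**Lemma 5.** The alternating sum of any ladder of even length is the restriction to $E(\Gamma)$ of a signed induced cycle of $\widehat\Gamma$.

*Proof.* Start at $\rho(u_1)$ and pass through $u_1,v_1$ to $\sigma(v_1)$. Go up $P$ to $\sigma(v_2)$, and pass through $v_2,u_2$ to $\rho(u_2)$. Go up $R$ to $\rho(u_3)$, and continue in the same way. After the last edge of the ladder, continue forward around $R$ to $\rho(u_1)$.

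The heights increase, so this is a simple cycle. It traverses the $e_i$ alternately from $U$ to $V$ and from $V$ to $U$, which gives the required signs.

The cycle has no chord. Between ladder vertices there is none, by the definition of a ladder. Each ladder vertex has only one neighbour in $R\cup P$, and the cycle uses that edge. Each skipped interval of $R$ or $P$ between two used vertices has even-indexed endpoints, so it contains an unused vertex. Finally, no edge joins $R$ to $P$. ∎

The next lemma is an ordered bipartite variant of the construction of Alon, Moitra and Sudakov [AMS].

**Lemma 6.** Let $C\ge2$, $h\ge1$ and $N=C^h$. There is a bipartite graph $\Gamma_0$, with $N$ vertices on each side and heights in $\{1,\dots,N\}$, that has at least $(1-C^4/h)N^2$ edges and whose edges can be partitioned into at most $24^hN$ ladders.

*Proof.* Both sides are copies of $X=\{0,\dots,C-1\}^h$. Assign heights in increasing lexicographic order on the left, and in decreasing lexicographic order on the right.

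Let $\theta$ be the mean of $\|x-y\|^2$ over $X\times X$. Join $x$ on the left to $y$ on the right when $\bigl|\|x-y\|^2-\theta\bigr|\le h$. The variance of $\|x-y\|^2$ is at most $hC^4$, so Chebyshev's inequality gives the edge count.

Group the edges $xy$ by the value of $x+y$. There are at most $2^hN$ groups. Each group is a matching in which the left and right heights increase together.

Say that two distinct edges $xy$, $x'y'$ of one group *conflict* if $xy'$ or $x'y$ is an edge. Put $a=x-x'$ and $b=x-y'=x'-y$. Then $x-y=b+a$ and $x'-y'=b-a$. For conflicting edges, the parallelogram law gives
$$\|a\|^2=\tfrac12\bigl(\|x-y\|^2+\|x'-y'\|^2\bigr)-\|b\|^2\le(\theta+h)-(\theta-h)=2h .$$
Since $a$ is integral, $\|a\|_1\le2h$. The number of such vectors, including $0$, is at most
$$\sum_{a\in\mathbb Z^h}2^{2h-\|a\|_1}=4^h3^h=12^h.$$
So each edge conflicts with fewer than $12^h$ others. Greedy colouring splits each group into at most $12^h$ conflict-free classes. Each class, ordered by height, is a ladder. ∎

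### 5.3 The subgraph

All estimates below are for $p\to\infty$ and are uniform in $q\ge p$.

Take $C=\lfloor(\log p)^{1/5}\rfloor$, and let $h$ be the largest integer with $N=C^h\le p/\log p$. Then
$$N=p^{1-o(1)},\qquad h\sim\frac{5\log p}{\log\log p},\qquad \frac{C^4}{h}\to0,\qquad t:=\Bigl\lfloor \frac{N}{48^h}\Bigr\rfloor=p^{1-o(1)} .$$

Cut each ladder of Lemma 6 into ladders of length $t$, leaving fewer than $t$ of its edges unused. The unused edges remain in the graph, and there are at most $24^hNt\le2^{-h}N^2$ of them. So $\Gamma_0$ has edge-disjoint ladders of length $t$ covering $(1-o(1))N^2$ edges.

Put $\eta=(\log p)^{-1/2}$. Let $\Gamma$ be the disjoint union of the following three graphs.

1. A blow-up of $\Gamma_0$. Replace each left vertex by $p'=\lfloor(1-2\eta)p/N\rfloor$ copies and each right vertex by $q'=\lfloor(1-2\eta)q/N\rfloor$ copies. Copies inherit heights and adjacency.
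2. A complete bipartite graph with sides of sizes $\lfloor\eta p\rfloor$ and $\lfloor\eta q\rfloor$, all of whose vertices have height $0$.
3. A single edge $e_*$, both of whose ends have height $H=N+1$.

The first graph is an edge-disjoint union of $p'q'$ induced copies of $\Gamma_0$. It therefore contains edge-disjoint ladders $M_j=(e_{j,1},\dots,e_{j,t})$, for $1\le j\le K$, with
$$(1-o(1))pq\le Kt\le pq.\tag{3}$$

For large $p$, the second graph has at least $pq/t\ge K$ edges. Choose distinct edges $f_1,\dots,f_K$ in it. Every concatenation $(f_i,M_j,e_*)$ is then a ladder of $\Gamma$.

The sides of $\widehat\Gamma$ have at most $(1-\eta)p+2N+5$ and $(1-\eta)q+2N+5$ vertices. For large $p$, the graph $\widehat\Gamma$ is thus a subgraph of $K_{p,q}$. Let $S$ now be its set of signed induced cycles. By Lemma 1, $m(p,q)\ge\ell(S)$.

Let $\pi$ be restriction to $E(\Gamma)\setminus\{e_*\}$, as a map on $\operatorname{span}_{\mathbb Q}S$. It has the following two properties.

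**(i) The kernel of $\pi$ is spanned by an element of $S$.** The set $E(\Gamma)$ is the cut between $U\cup R$ and $V\cup P$. A cycle crosses it equally often from $U$ to $V$ and from $V$ to $U$. So every vector in $\operatorname{span}S$ has coordinate sum zero on $E(\Gamma)$, and a vector in $\ker\pi$ vanishes on all of $E(\Gamma)$. The only cycle of $\widehat\Gamma$ that avoids $E(\Gamma)$ is $R$, and $R$ is induced.

**(ii) The alternating sum of any nonempty subsequence of $(f_i,M_j)$ lies in $\pi(S)$.** Append $e_*$ if the length is odd, and apply Lemma 5.

### 5.4 Linking anti-Hadamard matrices

Take a $0/1$ matrix attaining $\chi(t)$, with columns $w_1,\dots,w_t$. After permuting its rows and columns, we have
$$(0,\dots,0,1)^{\mathsf T}=\sum_{i=1}^t\lambda_iw_i,\qquad|\lambda_1|=\chi(t).$$

Define linear isomorphisms $\varphi_j:\mathbb Q^t\to\mathbb Q^{M_j}$ by
$$\varphi_j(w)=\sum_{s=1}^t\bigl(w(s)-w(s-1)\bigr)e_{j,s},\qquad w(0):=0 .$$
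If $w$ is a nonzero $0/1$ vector, the nonzero coefficients are $+1,-1,+1,\dots$ in this order. So $\varphi_j(w)$ is the alternating sum of a subsequence of $M_j$.

Put $z_j=e_{j,t}=\varphi_j(0,\dots,0,1)$ for $j\le K$, and $z_{K+1}=0$. By (ii) and $S=-S$, the set $\pi(S)$ contains $z_1$. For each $1\le j\le K$, it also contains the vectors
$$\varphi_j(w_1)-f_j,\qquad\varphi_j(w_2),\ \dots,\ \varphi_j(w_t),\qquad f_j-z_{j+1}.\tag{4}$$

These $K(t+1)$ vectors are independent. Indeed, in the coordinate order $M_1,f_1,M_2,f_2,\dots$ they form a block triangular matrix with invertible diagonal blocks. Moreover,
$$z_j=\lambda_1\bigl(\varphi_j(w_1)-f_j\bigr)+\sum_{i\ge2}\lambda_i\varphi_j(w_i)+\lambda_1(f_j-z_{j+1})+\lambda_1z_{j+1}.$$

Iterate this identity from $j=1$ to $j=K$. In the expansion of $z_1$ in the vectors (4), the last vector $f_K$ has coefficient $\lambda_1^K$. By (i), Lemma 2 applies and gives
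$$m(p,q)\ge\ell(S)\ge\chi(t)^K .$$
The Alon–Vu theorem, (3) and $t=p^{1-o(1)}$ now yield
$$\log m(p,q)\ge\bigl(\tfrac12-o(1)\bigr)Kt\log t=\bigl(\tfrac12-o(1)\bigr)pq\log p .$$
Together with (2) and $m\le g$, this proves both asymptotic formulas.

For the statement about degrees, note first that the degree of a move is at least its type. In the other direction, every element of a minimal Markov basis is a Graver element. Splitting its rows conformally into signed cycles gives a minimal zero-sum sequence [SS, Lemma 10]. Each cycle has degree at most $p$, so the move has degree at most $p\,g(p,q)$. The largest degree therefore lies between $m(p,q)$ and $p\,g(p,q)$.

### 5.5 Bounded $p$

To obtain $\Theta(pq\log p)$ for all $3\le p\le q$, it remains to show $\log m(p,q)=\Omega(q)$. This is the exponential bound noted for $p=3$ in [BO], and we include a direct proof.

Let $S$ be the set of signed 4-cycles of $K_{3,q}$. These cycles are induced. Let
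$$\alpha_1=(1,-1,0),\qquad\alpha_2=(0,1,-1),\qquad\alpha_3=(-1,0,1),$$
so that $\alpha_1+\alpha_2+\alpha_3=0$.

Put $T=\lfloor(q-2)/3\rfloor$. Choose distinct right vertices $o,x_0,\dots,x_T,y_1,\dots,y_T,v_1,\dots,v_T$, and write $[x]=e_x-e_o$. Let $\pi$ be the quotient by the span of all the 4-cycles $\alpha_2\otimes[x_i]$ and $\alpha_1\otimes[y_i]$. Put $\xi_i=\pi(\alpha_3\otimes[x_i])$.

For $1\le i\le T$, the images of the four vectors
$$\alpha_3\otimes([v_i]-[x_{i-1}]),\quad\alpha_1\otimes([v_i]-[x_i]),\quad\alpha_2\otimes([v_i]-[y_i]),\quad\alpha_3\otimes([x_i]-[y_i])$$
sum to $2\xi_i-\xi_{i-1}$.

These $4T$ images, together with $\xi_T$, are independent. In a relation, the $v_i$-component forces the first three coefficients of the $i$-th quadruple to agree. The $y_i$-component then forces the fourth to agree with them. What remains is a relation among the independent vectors $2\xi_i-\xi_{i-1}$ and $\xi_T$.

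In the expansion of $\xi_0$, the coefficient of $\xi_T$ is $2^T$. Lemmas 1 and 2 give $m(p,q)\ge1+2^T$ for all $3\le p\le q$. This completes the proof of Theorem C. ∎
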